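\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Optimal line insertion in strictly sign regular matrices]{Optimal line insertion and smallest integer examples for strictly sign regular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
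Choudhury and Yadav showed that a row or column can be inserted anywhere in a strictly sign regular (SSR) matrix, and so constructed SSR matrices of every size and sign pattern. We show that a continuum of lines can be inserted at once: every SSR matrix is the restriction, to arbitrary nodes, of an entire SSR kernel with any prescribed continuation of its sign pattern. We then determine the cost of insertion. A fixed SSR matrix extends, in any position, to an $M\times N$ SSR matrix with condition number $e^{O(r)}W^2$, where $r=\min\{M,N\}$ and $W$ is a multinomial coefficient read off from the sign pattern. Up to the factor $e^{O(r)}$, no matrix with that pattern does better. Finally, for all sizes, orders $p$ and sign patterns, we find up to a factor $e^{O(p)}$ how small the entries of an integer SSR$_p$ matrix can be.
\end{abstract}

\subjclass[2020]{15B48, 15A83, 15A12, 15B36}
\keywords{Strictly sign regular matrices, line insertion, condition number, integer matrices}
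\maketitle
\tableofcontents

\section{Introduction}

Fix signs $\eps_1,\eps_2,\ldots\in\{\pm1\}$. A real matrix is \textit{strictly sign regular of order $p$ with sign pattern $\eps$}, or SSR$_p(\eps)$, if for each $k\leq p$ its $k\times k$ minors are nonzero and have sign $\eps_k$. When this holds for minors of every size, the matrix is SSR$(\eps)$. The case $\eps\equiv1$ gives the \textit{totally positive} (TP) matrices. A kernel $K(x,y)$ has one of these properties if the matrices $(K(x_i,y_j))$ have it for all increasing nodes $x_i$ and $y_j$.

These matrices go back to the work of Schoenberg and of Gantmacher--Krein on variation diminution, and the latter proved that every size and sign pattern occurs; see \cite{GK,Karlin}. Johnson and Smith \cite{JS} showed that a \textit{line} (a row or column) can be inserted anywhere in a TP matrix, and Casteels \cite{Cas} gave another approach. Choudhury and Yadav \cite[Theorems A and B]{CY} proved the same for every sign pattern, with a free choice of sign for minors of a new size. From this they obtained an algorithm that constructs SSR and SSR$_p$ matrices. For kernels, Belton, Guillot, Khare and Putinar \cite[Theorem 4.6]{BGKP} embedded every $2\times2$ TP matrix, in any position, in a TP kernel.

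The insertions in \cite{CY} use parameters that must be sufficiently large or small in terms of the current matrix, and no estimate is given for their cumulative effect. This suggests three questions. (i)~Can one insert a continuum of lines? (ii)~How close to singular must a matrix become when many lines are inserted? (iii)~How small can an integer example of given size and sign pattern be?

The answers to the last two involve the following quantity. Put $\eps_0=1$ and $\sigma_k:=\eps_{k-1}\eps_{k+1}$. A \textit{run} is a maximal interval of indices on which $\sigma$ is constant. If the runs of $(\sigma_1,\ldots,\sigma_{r-1})$ have lengths $\ell_1,\ldots,\ell_s$, define
\[
W_r(\eps):=\frac{(r-1)!}{\ell_1!\cdots\ell_s!}.
\]
Write $\kappa(B)$ for the condition number of $B$, the ratio of its extreme singular values.

\begin{utheorem}\label{A}
Let $A=(a_{ij})$ be an $m\times n$ SSR matrix. There is a constant $C_A$ such that the following hold for every infinite sequence of signs $\eps$ that begins with the sign pattern of $A$.
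\begin{itemize}
\item[(i)] Given real numbers $x_1<\cdots<x_m$ and $y_1<\cdots<y_n$, there is an entire function on $\mathbb{C}^2$ that is real and SSR$(\eps)$ on $\R\times\R$ and equals $a_{ij}$ at each $(x_i,y_j)$.
\item[(ii)] Let $M\geq m$, $N\geq n$ and $r=\min\{M,N\}$. There is an $M\times N$ SSR$(\eps)$ matrix $B$ that contains $A$ in any prescribed $m$ rows and $n$ columns and satisfies
\[
\kappa(B)\leq C_A^{\,r}\,W_r(\eps)^2.
\]
\end{itemize}
\end{utheorem}

Theorems A and B of \cite{CY} are the existence assertion in (ii) for $M+N=m+n+1$. We prove Theorem~\ref{A} in Section~\ref{S2}. In Section~\ref{S3} we show that its bound is optimal for every $A$, every position and every sign pattern, apart from the value of $C_A$.

\begin{utheorem}\label{B}
Every $M\times N$ SSR$(\eps)$ matrix $B$ satisfies $\kappa(B)\geq e^{-22r}\,W_r(\eps)^2$, where $r=\min\{M,N\}$.
\end{utheorem}

Thus the sign pattern alone can force ill-conditioning. A TP matrix may be arbitrarily close to the identity, whereas an alternating $\sigma$ forces $\kappa\geq r^{2r}e^{-O(r)}$. We know of no earlier bound of this kind.

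Our last result, proved in Section~\ref{S4}, concerns the construction problem of \cite{CY}. For $M,N\geq p$ and $\eps\in\{\pm1\}^p$, let $H(M,N,\eps)$ be the least $H$ such that some $M\times N$ SSR$_p(\eps)$ matrix has integer entries of modulus at most $H$.

\begin{utheorem}\label{C}
For all integers $M,N\geq p\geq1$ and all $\eps\in\{\pm1\}^p$,
\[
H(M,N,\eps)=e^{O(p)}\Bigl(\frac{MN}{p^2}\Bigr)^{(p-1)/2}\bigl(W_1(\eps)W_2(\eps)\cdots W_p(\eps)\bigr)^{2/p},
\]
where $e^{O(p)}$ lies between $C^{-p}$ and $C^p$ for an absolute constant $C$.
\end{utheorem}

For fixed $p$ the order of magnitude is therefore exactly $(MN)^{(p-1)/2}$. An $n\times n$ TP integer matrix needs entries with $\Theta(n)$ bits, while both the worst and the average sign pattern need $n\log_2n+O(n)$ bits; see Remark~\ref{bits}.

\begin{rem}
We do not determine the best bases of the exponential factors in these theorems. The integer matrices in Theorem~\ref{C} come from a random scaling followed by rounding, rather than from a closed formula.
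\end{rem}

\section{Inserting all lines at once}\label{S2}

In this section we build SSR kernels from block diagonal matrices, with one block for the given matrix and one for each run. We first fix notation and recall two known results.

\begin{defn}\leavevmode
\begin{itemize}
\item[(i)] For indices, $[a,b]:=\{a,\ldots,b\}$ and $[n]:=[1,n]$. The submatrix of $A$ with rows $I$ and columns $J$ is $A_{I\times J}$.
\item[(ii)] $\|A\|$ is the largest modulus of an entry of the matrix or vector $A$.
\item[(iii)] $P_n$ is the $n\times n$ matrix with ones on the anti-diagonal and zeros elsewhere.
\end{itemize}
\end{defn}

\begin{theorem}[Choudhury--Yadav {\cite[Theorem A]{CY}}]\label{border}
An SSR matrix can be extended by a line at any border to an SSR matrix. If minors of a new size arise, their sign can be prescribed.
\end{theorem}

We use this only to make the given matrix square.

\begin{theorem}[Khare--Tao {\cite[Proposition 8.1]{KT}}]\label{KT}
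Let $a_1<\cdots<a_k$ and $b_1<\cdots<b_k$ be nonnegative integers with $a_j\leq b_j$ for all $j$. Then the ratio of Schur polynomials $\det(x_i^{b_j})/\det(x_i^{a_j})$ is non-decreasing in each variable on $(0,\infty)^k$.
\end{theorem}

By Weyl's dimension formula, this ratio equals $c^{\sum(b_j-a_j)}\prod_{i<j}\frac{b_j-b_i}{a_j-a_i}$ at $(c,\ldots,c)$.

\begin{defn}\label{constr}
Fix $\eps$ and $0<\gamma\leq1/16$. Let $\Omega$ be $[0,r-1]$ or $\Z_{\geq0}$. Cut it into consecutive finite intervals $\Omega_0,\Omega_1,\ldots$ with least elements $a_q$ and sizes $n_q$, so that $\sigma$ is constant on $\Omega_q$ for each $q\geq1$. Write $R=n_0$.
\begin{itemize}
\item[(i)] Let $L=L_0\oplus L_1\oplus\cdots$ be indexed by $\Omega$. Here $L_0$ is an $R\times R$ SSR$(\eps)$ matrix. For $q\geq1$, the block $L_q$ is $\eps_{a_q}\eps_{a_q+1}$ times the identity if $\sigma_{a_q}=1$, and $\eps_{a_q}\eps_{a_q+1}P_{n_q}$ otherwise.
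\item[(ii)] For $1\leq j\in\Omega_q$, put $\rho_j=j-a_q$ if $j>a_q$, and $\rho_j=\gamma^{n_{q-1}+n_q}$ if $j=a_q$. Set $s_j:=\rho_1\cdots\rho_j/j!$. These numbers are non-increasing, and $s_0=\cdots=s_{R-1}=1$.
\item[(iii)] Define
\[
K(x,y):=\sum_{i,j\in\Omega}L_{ij}s_is_jx^iy^j.
\]
\item[(iv)] For a $k$-subset $U\subseteq\Omega$ and $\bx=(x_1<\cdots<x_k)$ in $(0,1]$, put $f_U(\bx):=\det(s_jx_i^j)_{i\in[k],\,j\in U}$. This generalized Vandermonde determinant is positive.
\end{itemize}
\end{defn}

The blocks are chosen so that
\begin{equation}\label{blocksign}
\text{every nonzero $h\times h$ minor of $L_q$ has sign }\eps_{a_q}\eps_{a_q+h}.
\end{equation}
This is clear for $q=0$. For $q\geq1$ and $a=a_q$, we have $\eps_j\eps_{j+1}=\eps_a\eps_{a+1}\sigma_a^{j-a}$ on $\Omega_q$. Multiplying over $a\leq j<a+h$ gives $\eps_a\eps_{a+h}=(\eps_a\eps_{a+1})^h\sigma_a^{h(h-1)/2}$, as required.

The next lemma measures the effect of changing one exponent. Its bounds do not depend on $k$.

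\begin{lemma}\label{move}
Let $T\subseteq\Omega$ have $k-1$ elements, and let $u<t$ lie outside $T$, with $u\in\Omega_q$ and $t\in\Omega_{q'}$. Put $\theta=f_{T\cup\{t\}}(\bx)/f_{T\cup\{u\}}(\bx)$.
\begin{itemize}
\item[(i)] If $q<q'$, then $\theta\leq(4\gamma)^{t-u+1}$.
\item[(ii)] If $q=q'$, $\Omega=[0,r-1]$ and $x_1\geq1/2$, then $16^{-r}\leq\theta\leq4^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi=\prod_{j\in T}|t-j|/|u-j|$. By Theorem~\ref{KT},
\[
x_1^{t-u}\,\Pi\,s_t/s_u\leq\theta\leq\Pi\,s_t/s_u.
\]
The factors of $\Pi$ with $j<u$ have product at most $\binom tu$. Those with $u<j<t$ have product at most $\max_h\binom{t-u-1}{h}$, and the rest are less than $1$. Hence $\Pi\leq2^{t-u}\binom tu$, and
\[
\theta\leq2^{t-u}\,\frac{\rho_{u+1}\cdots\rho_t}{(t-u)!}.
\]
Put $\nu=n_q+\cdots+n_{q'}\geq t-u+1$. Suppose $[u+1,t]$ contains $h_i$ elements of $\Omega_i\setminus\{a_i\}$. The corresponding $\rho_j$ are consecutive integers less than $n_i$, so their product is at most $2^{n_i}h_i!$. Also $\prod_ih_i!\leq(t-u)!$. If $q=q'$, this gives $\theta\leq4^\nu\leq4^r$. If $q<q'$, the remaining $\rho_j$ have product at most $\gamma^\nu$, so $\theta\leq(4\gamma)^\nu$ and (i) follows.

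For the lower bound in (ii), apply our estimate for $\Pi$ after the reflection $j\mapsto r-1-j$ to get $1/\Pi\leq4^r$. Since $s_j=s_{a_q}/\binom{j}{a_q}$ on $\Omega_q$, we also have $s_u/s_t\leq2^r$. Finally, $x_1^{t-u}\geq2^{-r}$.
\end{proof}

Taking $T=\emptyset$, $u=0$ and $x_1=1$ gives
\begin{equation}\label{tail}
s_t\leq(4\gamma)^{t+1}\qquad(t\geq R).
\end{equation}
In particular, the series for $K$ and the Cauchy--Binet expansions below converge absolutely.

\begin{theorem}\label{kernel}
Suppose that all minors of $L_0$ have modulus between $1/\Gamma$ and $\Gamma$, and that $\gamma\leq1/(16R\Gamma)$. Then for $k\leq|\Omega|$ and increasing $k$-tuples $\bx,\by$ in $(0,1]$,
\[
\eps_k\det\bigl(K(x_i,y_j)\bigr)\geq\frac Z2>0,\qquad\text{where}\quad Z:=\sum_{|U|=|U'|=k}|\det L_{U\times U'}|\,f_U(\bx)f_{U'}(\by).
\]
\end{theorem}

\begin{proof}
By Cauchy--Binet, the determinant is the sum defining $Z$ without the absolute values. Let $\iota$ be the involution of $\Omega\setminus\Omega_0$ with $L_{j,\iota(j)}\neq0$; it preserves each $\Omega_q$. The term of $(U,U')$ is nonzero exactly when $U'\setminus\Omega_0=\iota(U\setminus\Omega_0)$. For such a pair let $t=\max U$, say $t\in\Omega_q$. If $U$ contains $\Omega_0\cup\cdots\cup\Omega_{q-1}$, then the signs \eqref{blocksign} telescope and the term has sign $\eps_k$.

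Call the other nonzero terms \textit{bad}. For a bad term, $u=\min(\Omega\setminus U)$ lies in an earlier interval than $t$, and $u<k\leq t$. Put $u'=\iota(u)$ if $u\notin\Omega_0$, and $u'=\min(\Omega_0\setminus U')$ otherwise. Replace $t$ by $u$ in $U$, and $\iota(t)$ by $u'$ in $U'$. This gives another nonzero term. By Lemma~\ref{move}(i), the old term is in modulus at most $\Gamma^2(4\gamma)^{t-u+1}$ times the new one.

The old pair is determined by the new pair and $(u,t,u')$, and given $u$ there are at most $R$ values of $u'$. So the bad terms have total modulus at most
\[
R\Gamma^2Z\sum_{u<k\leq t}(4\gamma)^{t-u+1}\leq64\gamma^2R\Gamma^2Z\leq Z/4.
\]
The signed sum is therefore at least $Z-2\cdot Z/4$.
\end{proof}

For example, take $\gamma=1/16$, $L_0=(\eps_1)$ and all $n_q=1$. We find that $\sum_{j\geq0}\eps_j\eps_{j+1}(xy)^j/(j!)^2$ is SSR$(\eps)$ for $0<x,y\leq1/256$, whatever the sequence $\eps$.

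For good conditioning we instead take the intervals as long as possible. If $\Omega=[0,r-1]$ and $\Omega_1,\Omega_2,\ldots$ are the runs of $(\sigma_R,\ldots,\sigma_{r-1})$, then
\begin{equation}\label{slower}
s_{k-1}\geq\frac{(\gamma^2/4)^r}{W_k(\eps)}\qquad(k\in[r]).
\end{equation}
Indeed, $(h-1)!\geq2^{-h}h!$ gives $\rho_1\cdots\rho_{k-1}\geq\gamma^{2r}2^{-r}\prod_q|\Omega_q\cap[k-1]|!$. The sets $\Omega_q\cap[k-1]$ arise from the runs of $(\sigma_1,\ldots,\sigma_{k-1})$ by splitting at most one run and merging some pieces. Splitting lowers the product of factorials by a factor of at most $2^r$, and merging does not lower it.

We now prove the main theorem of this section. The use of a Gaussian matrix close to the identity goes back to Whitney \cite{Whi}.

\begin{proof}[Proof of Theorem~\ref{A}]
\textbf{Step 1.} We fit the kernel to $A$. Let $R=\max\{m,n\}$. By Theorem~\ref{border}, $A$ is the top left corner of an $R\times R$ SSR$(\eps)$ matrix $\widehat A$. Fix one $\widehat A$ for each of the finitely many possibilities for $(\eps_1,\ldots,\eps_R)$. All constants below then depend only on $A$.

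For $0<\delta<1$ put $\xi_i=\delta^{2(R+1-i)}$ and $V=(\xi_i^{j-1})_{i,j\in[R]}$. Then $V=DGD'$, where $D,D'$ are positive diagonal matrices and $G=(\delta^{(i-j)^2})$. Since $G$ tends to the identity as $\delta\to0$, we can fix $\delta$ such that
\[
L^*:=V^{-1}D\widehat ADV^{-T}=(D')^{-1}G^{-1}\widehat AG^{-1}(D')^{-1}
\]
is SSR$(\eps)$. Fix a compact neighborhood of $L^*$ consisting of SSR$(\eps)$ matrices, and a constant $\Gamma$ as in Theorem~\ref{kernel} that is valid throughout it.

Let $K_1$ be the part of $K$ with $i,j\geq R$, which does not involve $L_0$. By \eqref{tail}, $|K_1|\leq32\gamma^2$ on $(0,1]^2$ for every $\eps$ and every choice of intervals. So we can fix $\gamma\leq1/(16R\Gamma)$ such that
\[
L_0:=L^*-V^{-1}\bigl(K_1(\xi_i,\xi_j)\bigr)V^{-T}
\]
always lies in our neighborhood. With this choice Theorem~\ref{kernel} applies, and $(K(\xi_i,\xi_j))=D\widehat AD$.

\smallskip
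\textbf{Step 2.} For (i), take $\Omega=\Z_{\geq0}$ and $n_q=1$ for $q\geq1$. Then $s_j\leq R!/j!$, so $K$ is entire. Let $\Phi$ be the Gaussian distribution function, which is also entire. Choose $z_0<x_1<z_1<\cdots<x_m<z_m$ and put
\[
\varphi(x)=\sum_{i=0}^m\alpha_i\Phi(\lambda(x-z_i)).
\]
As $\lambda\to\infty$, the linear system $\varphi(x_i)=\xi_i$ $(i\in[m])$, $\sum\alpha_i=1$ tends to a nonsingular system. The solution of the latter consists of the successive differences of $0,\xi_1,\ldots,\xi_m,1$. For large $\lambda$ the solution is therefore positive, and $\varphi:\R\to(0,1)$ is strictly increasing.

Construct $\psi$ likewise with $\psi(y_j)=\xi_j$. Choose real polynomials $g,h$ with $g(x_i)=-\log D_{ii}$ and $h(y_j)=-\log D_{jj}$. Then $e^{g(x)+h(y)}K(\varphi(x),\psi(y))$ is the required function.

\smallskip
\textbf{Step 3.} For (ii), we may assume by transposing that $M\geq N=r$. We may also assume $N\geq R$. Otherwise we solve the $M\times R$ problem, whose bound is a constant, and delete the last $R-N$ columns; this does not increase $\kappa$.

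Use the intervals in \eqref{slower}. Choose nodes $x_1<\cdots<x_M$ in $(0,1)$ by giving the prescribed rows the nodes $\xi_1,\ldots,\xi_m$, and spacing the others equally within each gap of $0,\xi_1,\ldots,\xi_m,1$. Consecutive nodes differ by at least $c/M$, for a constant $0<c<1$. Choose $y_1<\cdots<y_N$ in the same way. Let $X=(x_i^j)$, $Y=(y_i^j)$ and $S=\diag(s_j)$, where $j\in\Omega$. Then
\[
\bigl(K(x_i,y_j)\bigr)=XSLSY^T
\]
is SSR$(\eps)$. Dividing its prescribed rows and columns by the corresponding entries of $D$ gives an SSR$(\eps)$ matrix $B$ containing $A$. Since $\kappa(L)$ is bounded, $\kappa(B)\leq C\kappa(X)\kappa(Y)s_{r-1}^{-2}$.

Let $b=\lfloor M/r\rfloor\geq M/(2r)$. For $i\in[b]$, the rows $i,i+b,\ldots,i+(r-1)b$ of $X$ form a Vandermonde matrix whose nodes are at least $c/(2r)$ apart. By Lagrange interpolation, the entries of its inverse have modulus at most
\[
\max_j\frac{2^{r-1}(2r/c)^{r-1}}{j!\,(r-1-j)!}\leq(4e^2/c)^r.
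\]
These $b$ submatrices use disjoint rows. Hence the singular values of $X$ lie between $\sqrt b\,r^{-1}(c/4e^2)^r$ and $\sqrt{Mr}$, so $\kappa(X)\leq C^r$. The same holds for $Y$, and \eqref{slower} completes the proof.
\end{proof}

\begin{rem}
Part (i) has a simpler SSR$_p$ analogue. Let $A$ be SSR$_p(\eps)$, and put $G=(e^{-\lambda(x_i-x_j)^2})$ and $G'=(e^{-\lambda(y_i-y_j)^2})$. For large $\lambda$, the matrix $(b_{ij})=G^{-1}A(G')^{-1}$ is SSR$_p(\eps)$. Then $\sum_{i,j}b_{ij}e^{-\lambda(x-x_i)^2-\lambda(y-y_j)^2}$ interpolates $A$. It is SSR$_p(\eps)$ by Cauchy--Binet, because the Gaussian kernel is TP.
\end{rem}

\section{The unavoidable cost of line insertion}\label{S3}

This section proves Theorem~\ref{B}. We descend from a square matrix to its entries through contiguous submatrices, and show that on average the inverses shrink by a definite factor during each run.

Let $A$ be an $n\times n$ SSR$(\eps)$ matrix, and let $A_k(i,j)$ be its contiguous $k\times k$ submatrix with top left position $(i,j)$. For a function $f$ of $(i,j)$, write
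\[
\tau f(i,j)=f(i+1,j+1),\qquad\partial f(i,j)=f(i,j)+f(i+1,j+1)-f(i+1,j)-f(i,j+1).
\]
Define the functions
\[
\Delta_k=|\det A_k|,\qquad g_k=\log\|A_k^{-1}\|,\qquad v_k=\partial\log\Delta_k,\qquad w_k=-\log(1-e^{-|v_k|}),
\]
with $\Delta_0=1$ and $v_0=0$. The last two are defined on $[n-k]^2$. The Desnanot--Jacobi identity reads
\[
\Delta_k(i,j)\Delta_k(i+1,j+1)-\Delta_k(i+1,j)\Delta_k(i,j+1)=\sigma_k\Delta_{k+1}(i,j)\Delta_{k-1}(i+1,j+1).
\]
So for $k\in[n-1]$, the function $v_k$ has sign $\sigma_k$. Moreover $w_k>0$ and $|v_k|\geq e^{-w_k}$. If $\sigma_k=1$, then $e^{-w_k}=\Delta_{k+1}\,\tau\Delta_{k-1}/(\Delta_k\,\tau\Delta_k)$. This gives a form of the discrete Toda equation:
\begin{equation}\label{toda}
\partial w_k=(1+\tau)v_k-v_{k+1}-\tau v_{k-1}\qquad\text{on }[n-k-1]^2.
\end{equation}

\begin{lemma}\label{descent}
If $\sigma_k=1$, then $\max\{g_k,\tau g_k\}\leq g_{k+1}-w_k$ on $[n-k]^2$.
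\end{lemma}

\begin{proof}
Fix $(i,j)$. The inverse of $A_{k+1}(i,j)$ has checkerboard signs; let $c_{\alpha\beta}$ be the moduli of its entries. By Jacobi's formula for minors of an inverse, the $2\times2$ minors of $(c_{\alpha\beta})$ have sign $\eps_{k-1}\eps_{k+1}=1$. So the ratios $c_{\alpha\beta}c_{\alpha'\beta'}/(c_{\alpha\beta'}c_{\alpha'\beta})$ with $\alpha<\alpha'$ and $\beta<\beta'$ exceed $1$. Each is the product of the contiguous ratios inside its rectangle. Hence each is at most the ratio formed from the four corners, which is $e^{v_k(i,j)}$.

Now delete the row and column of $A_{k+1}(i,j)$ with index $\delta\in\{1,k+1\}$. By the Schur complement formula, the entries of the new inverse have moduli
\[
|c_{\alpha\beta}-c_{\alpha\delta}c_{\delta\beta}/c_{\delta\delta}|\leq(1-e^{-v_k(i,j)})\,c_{\alpha\beta}.\qedhere
\]
\end{proof}

The following lemma is the key step. It says that $w_k$ is large on average inside a short run.

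\begin{lemma}\label{run}
Let $[a,b]$ be a run of $(\sigma_1,\ldots,\sigma_{n-1})$ of length $\ell$ on which $\sigma=1$. If the points $(i_0+t,j_0+t)$, $t\in[d]$, lie in $[n-b]^2$, then
\[
\frac1d\sum_{t=1}^d\sum_{k=a}^bw_k(i_0+t,j_0+t)\geq\ell\Bigl(2\log\frac d\ell-16\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $d>\ell$. Then $b\leq n-2$, so $v_{b+1}<0$; also $v_{a-1}\leq0$. Shift the indices so that $i_0=j_0=0$ and the run is $[1,\ell]$. Thus $v_0,v_{\ell+1}\leq0$.

Summing \eqref{toda} shows that $w=w_1+\cdots+w_\ell$ satisfies
\[
\partial w=v_1+\tau v_\ell-v_{\ell+1}-\tau v_0>0.
\]
Hence $w(s,s)+w(t,t)\geq w(s,t)+w(t,s)$, and the mean of $w$ on the diagonal of $[d]^2$ is at least its mean on $[d]^2$. Put $z_k=w_k-2\log(d/\ell)$, and let $\E$ denote the mean over $(k,i,j)\in[\ell]\times[d]^2$. It suffices to show that $\E z\geq-16$.

We first solve \eqref{toda} for $v_k$. Write $\langle h\rangle=1+\tau+\cdots+\tau^{h-1}$, with $\langle0\rangle=0$. Fix $k\in[\ell]$ and set
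\[
G_s=\begin{cases}\tau^{k-s}\langle s\rangle\langle\ell+1-k\rangle,&0\leq s\leq k,\\ \langle k\rangle\langle\ell+1-s\rangle,&k\leq s\leq\ell+1.\end{cases}
\]
For $s\in[\ell]$, the expression $(1+\tau)G_s-G_{s-1}-\tau G_{s+1}$ vanishes if $s\neq k$. If $s=k$, it equals $\langle\ell+1-k\rangle+\tau^{\ell+1-k}\langle k\rangle=\langle\ell+1\rangle$. Therefore, on $[d-\ell]^2$,
\begin{equation}\label{green}
\sum_{s=1}^\ell G_s\,\partial z_s=\langle\ell+1\rangle v_k-\tau G_1v_0-G_\ell v_{\ell+1}\geq\langle\ell+1\rangle v_k.
\end{equation}
Here each $G_s$ has degree $\ell-1$ and nonnegative coefficients, whose sum is at most $(\ell+1)^2/4$.

Next, put
\[
\varphi(i)=\max\{0,\min\{i,d-\ell+1-i\}\},\qquad\psi(i)=\max\{0,\min\{i,d+1-i\}-\ell\}.
\]
The function $\varphi$ is $1$-Lipschitz and supported on $[d-\ell]$, and $\varphi(i-c)\geq\psi(i)$ for $0\leq c\leq\ell$. Multiply \eqref{green} by $\varphi(i)\varphi(j)$ and sum by parts in both variables. This gives
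\[
(\ell+1)\sum_{i,j\in[d]}\psi(i)\psi(j)v_k(i,j)\leq\frac{(\ell+1)^2}4\,\ell d^2\,\E|z|.
\]
Now use $v_k\geq(\ell/d)^2e^{-z_k}$ and average over $k$. With $\omega(i,j)=\psi(i)\psi(j)/d^2$, we obtain
\begin{equation}\label{expmoment}
\E(\omega e^{-z})\leq\tfrac12\E|z|.
\end{equation}

We may assume $\E z<0$. Then $\frac12\E|z|\leq\E z^-$, where $z^-=\max\{-z,0\}$. Where $\omega>0$, the inequality $x\leq e^x$ gives $z^-\leq\frac12\omega e^{-z}+\log(2/\omega)$. The last term contributes at most
\[
\log2+\frac4d\sum_{h=1}^d\log\frac dh<5
\]
to $\E z^-$. The points with $\omega=0$ form a proportion at most $4\ell/d$, and there $z^-\leq2\log(d/\ell)$. They contribute at most $8/e<3$. By \eqref{expmoment}, $\E z^-\leq\frac12\E z^-+8$. Hence $\E z\geq-\E z^-\geq-16$.
\end{proof}

We can now treat square matrices.

\begin{theorem}\label{square}
Every $n\times n$ SSR$(\eps)$ matrix $A$ satisfies $\|A\|\,\|A^{-1}\|\geq e^{-21n}W_n(\eps)^2$.
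\end{theorem}

\begin{proof}
For $k\in[n]$, let $d_k^\pm=1+\#\{j\in[k,n-1]:\sigma_j=\pm1\}$, and put
\[
\mathcal W_k=\{(s+t-1,\;s-t+d_k^-):s\in[d_k^+],\ t\in[d_k^-]\}\subseteq[n-k+1]^2.
\]
Let $\bar g_k$ be the mean of $g_k$ on $\mathcal W_k$. Then $\bar g_n=\log\|A^{-1}\|$ and $\bar g_1\geq-\log\|A\|$.

Suppose $\sigma_k=1$, and put $d=d_{k+1}^+$. Then $d_k^+=d+1$ and $d_k^-=d_{k+1}^-$. Fix $t$, and regard $g_k$ and $h=g_{k+1}-w_k$ as functions of $s$. By Lemma~\ref{descent},
\[
g_k(s)\leq\frac{d+1-s}d\,h(s)+\frac{s-1}d\,h(s-1)\qquad(s\in[d+1]),
\]
where terms with coefficient zero are omitted. Each of $h(1),\ldots,h(d)$ receives total weight $(d+1)/d$. So $\bar g_{k+1}-\bar g_k$ is at least the mean of $w_k$ on $\mathcal W_{k+1}$.

Now let $[a,b]$ be a run of length $\ell$ with $\sigma=1$, and put $d=d_{b+1}^+$ and $x=d/\ell$. For $k\in[a,b]$, the set $\mathcal W_{k+1}$ contains $\mathcal W_{b+1}$ and is at most $(1+x)/x$ times as large. Also, $\mathcal W_{b+1}$ is a disjoint union of diagonal segments of length $d$. Since $w_k>0$, Lemma~\ref{run} gives
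\begin{equation}\label{gain}
\bar g_{b+1}-\bar g_a\geq\frac{x\ell}{1+x}(2\log x-16)\geq2\log\binom{d-1+\ell}{\ell}-(18+2\log2)\ell.
\end{equation}
The second step uses $\frac{x}{1+x}\log x\geq\log(1+x)-\log2$ and $\binom{d-1+\ell}{\ell}\leq(e(1+x))^\ell$.

Reversing the columns of $A$ changes the sign of every $\sigma_k$, interchanges $d_k^+$ with $d_k^-$, and preserves every $\bar g_k$. So \eqref{gain} also holds for runs with $\sigma=-1$, with $d=d_{b+1}^-$.

Sum \eqref{gain} over all runs. If $\sigma$ takes the values $\pm1$ exactly $n_\pm$ times, then the binomial coefficients multiply to $n_+!\,n_-!/\prod_i\ell_i!\geq2^{-n}W_n(\eps)$. As $18+4\log2<21$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume $M\geq N=r$. Write $B=UT$, where $U$ has orthonormal columns and $T$ is square, so that $\kappa(T)=\kappa(B)$. The rows $u_i$ of $U$ are nonzero. Among the unit vectors $u_i/|u_i|$, choose $r$ whose determinant has the largest modulus, and let $U_0$ have these rows in their original order.

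By Cramer's rule, every $u_i/|u_i|$ is a combination of the rows of $U_0$ with coefficients of modulus at most $1$. Thus for a unit vector $x$,
\[
1=\sum_i(u_i\cdot x)^2\leq\sum_i|u_i|^2\,r\,|U_0x|^2=r^2|U_0x|^2.
\]
Hence $\kappa(U_0)\leq r^{3/2}\leq e^r$. The matrix $U_0T$ is a submatrix of $B$ with its rows rescaled by positive numbers, so it is SSR$(\eps)$. By Theorem~\ref{square}, $e^r\kappa(B)\geq\kappa(U_0T)\geq e^{-21r}W_r(\eps)^2$.
\end{proof}

\section{Constructing the smallest integer SSR and SSR$_p$ matrices}\label{S4}

We now prove Theorem~\ref{C}. In this section $C$ denotes absolute constants. For the upper bound we round the matrices of Section~\ref{S2} with respect to lattice vectors adapted to the scales $s_j$. These vectors come from an averaging argument in the style of Minkowski--Hlawka, together with the following transference theorem.

\begin{theorem}[Banaszczyk \cite{Ban}]\label{transfer}
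If every nonzero vector in the dual of a lattice $\Lambda\subset\R^p$ has Euclidean length at least $\mu$, then $\Lambda$ contains $p$ linearly independent vectors of length at most $p/\mu$.
\end{theorem}

\begin{lemma}\label{lattice}
Let $\beta>0$, and let $V$ be a $p\times p$ matrix such that, for each $t$, all $t\times t$ minors in its first $t$ columns have modulus at least $\beta^t$. Let $S$ be diagonal with non-increasing positive entries, and put $\bar s=(\det S)^{1/p}$. Let $D$ be diagonal with independent entries, uniformly distributed between $1$ and $2$. Then with probability at least $1/2$, there is an invertible matrix $Q$ such that $DVSQ$ has integer entries and $\|Q\|\leq12p^2/(\beta\bar s)$.
\end{lemma}

\begin{proof}
The dual of $\Lambda=(DVS)^{-1}\Z^p$ is $SV^TD\Z^p$. Put $\eta=\beta/(12p)$. We estimate the expected number of nonzero $z\in\Z^p$ with $\|SV^TDz\|\leq\eta\bar s$.

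Fix the support of $z$, of size $t$, and regard $Dz$ as a point of $\R^t$. The first $t$ entries of $S$ have product at least $\bar s^{\,t}$. So the first $t$ inequalities confine $Dz$ to a parallelepiped of volume at most $(2\eta/\beta)^t$. The densities of $Dz$, summed over all $z$ with this support, are at most $2^t$, because $\sum_{x/2\leq j\leq x}1/j\leq2$ for $x>0$.

Summing over the supports, the expected number is at most $(1+4\eta/\beta)^p-1\leq e^{1/3}-1<1/2$. When no such $z$ exists, Theorem~\ref{transfer} with $\mu=\eta\bar s$ supplies the columns of $Q$.
\end{proof}

We apply the lemma twice, first to square matrices with any sign pattern and then to rectangular TP matrices.

\begin{theorem}\label{intsquare}
For $\eps\in\{\pm1\}^p$, we have $H(p,p,\eps)\leq C^p(W_1(\eps)\cdots W_p(\eps))^{2/p}$.
\end{theorem}

\begin{proof}
In Definition~\ref{constr} take $\Omega=[0,p-1]$, $R=1$, $L_0=(\eps_1)$ and $\gamma=1/16$, and let $\Omega_1,\Omega_2,\ldots$ be the runs. Then $L$ is a signed permutation matrix for the involution $\iota$, extended by $\iota(0)=0$. Let $S=\diag(s_j)$, and let $V$ be the Vandermonde matrix with nodes $(p+i)/(2p)$, $i\in[p]$. We claim that
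\begin{equation}\label{robust}
VS(L+E)SV^T\text{ is SSR}(\eps)\quad\text{whenever}\quad\|E\|\leq\delta:=\frac1{4p^2\,16^p}.
\end{equation}

Let $X$ and $Y$ each consist of $k$ rows of $VS$, with nodes $\bx$ and $\by$, and put $B=XLY^T$. By Theorem~\ref{kernel}, $\eps_k\det B\geq Z/2$. Differentiating the Cauchy--Binet expansion of $\det B$ with respect to $L_{ij}$ gives
\[
(\det B)(Y^TB^{-1}X)_{ji}=\sum_T\pm f_{T\cup\{i\}}(\bx)\,f_{\iota(T)\cup\{j\}}(\by),
\]
where $T$ runs over the $(k-1)$-subsets of $\Omega\setminus\{i,\iota(j)\}$. If $j$ lies in a later interval than $i$, replace $j$ by $\iota(i)$ in the second factor. Otherwise replace $i$ by $\iota(j)$ in the first. In either case we obtain distinct terms of $Z$, and by Lemma~\ref{move} each old term is at most $16^p$ times the new one. Thus $\|Y^TB^{-1}X\|\leq2\cdot16^p$.

It follows that $EY^TB^{-1}X$ has spectral radius at most $1/2$. Therefore
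\[
\det\bigl(X(L+E)Y^T\bigr)=\det B\cdot\det(I+EY^TB^{-1}X)
\]
has sign $\eps_k$, which proves \eqref{robust}.

The minors in the first $t$ columns of $V$ are at least $\prod_{j<t}j!/(2p)^j\geq e^{-2pt}$. Take $D$ and $Q$ from Lemma~\ref{lattice} with $\beta=e^{-2p}$. Put $\lambda=p^2\|Q\|^2/\delta$, and round $\lambda Q^{-1}LQ^{-T}$ entrywise to an integer matrix $F$. Then
\[
(DVSQ)F(DVSQ)^T=\lambda\,DVS(L+E)SV^TD\qquad\text{with }\|E\|\leq\delta.
\]
This is an integer SSR$(\eps)$ matrix whose entries have modulus at most $8p^2\lambda\leq C^p\bar s^{-2}$. Now apply \eqref{slower} to each factor of $\bar s^{\,p}=s_0\cdots s_{p-1}$.
\end{proof}

\begin{theorem}\label{intTP}
For $M\geq p$, there is an $M\times p$ TP integer matrix with entries at most $C^p(M/p)^{(p-1)/2}$.
\end{theorem}

\begin{proof}
Let $h=p/M$, $S=\diag(h^j)$ and $V(x)=\bigl(\binom ajx^{a-j}\bigr)$, with rows $a$ and columns $j$ in $[0,p-1]$. Thus $\bar s=h^{(p-1)/2}$. The minor of $V(x)$ in rows $a_1<\cdots<a_t$ and the first $t$ columns is a nonnegative power of $x$ times $\prod_{i<j}(a_j-a_i)/(j-i)$. So Lemma~\ref{lattice} applies with $\beta=1$ whenever $x\geq1$. By averaging, a single $D$ satisfies its conclusion for at least $M$ of the points $1+i/M$, $i\in[2M]$. Call $M$ of these points $x_1<\cdots<x_M$, with matrices $Q_1,\ldots,Q_M$.

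Put $\eta=1/(2p\,32^p)$, $\lambda=12p^3/(\eta\bar s)$ and $e_0=(1,0,\ldots,0)^T$. Round $\lambda Q_i^{-1}e_0$ to an integer vector and multiply by $DV(x_i)SQ_i$. We obtain an integer vector $\lambda DV(x_i)S(e_0+\eta_i)$ with $\|\eta_i\|\leq\eta$, which we take as row $i$. Its entry in column $a$ is $\lambda D_{aa}\phi_i(t^a)$, where
\[
\phi_i(g)=g(x_i)+\sum_{j=0}^{p-1}\eta_{ij}h^j\frac{g^{(j)}(x_i)}{j!}
\]
for a polynomial $g(t)$. These entries have modulus at most $4^p\lambda$, as required.

By Fekete's criterion \cite{FZ}, a matrix is TP if its contiguous minors are positive. Consider $k$ consecutive rows $I$ and the columns $[a,a+k-1]$. The polynomials
\[
g_j(t)=t^a\prod_{l\in I\setminus\{j\}}(t-x_l)\qquad(j\in I)
\]
form a basis of the span of $t^a,\ldots,t^{a+k-1}$. Expanding at $x_i$ and using $|x_i-x_l|\geq|i-l|h/p$, we get for $i,j\in I$
\[
\frac{|\phi_i(g_j)-g_j(x_i)|}{|g_i(x_i)|}\leq\eta\,\frac{(x_i+h)^a\prod_{l\neq j}(|x_i-x_l|+h)}{x_i^a\prod_{l\neq i}|x_i-x_l|}\leq\eta\,2^p\prod_{l\neq i}\Bigl(1+\frac p{|i-l|}\Bigr)\leq\eta\,2^p\binom{2p}p^2\leq\frac1{2p}.
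\]
The matrix $(g_j(x_i))$ is diagonal, so $\det(\phi_i(g_j))/\det(g_j(x_i))>0$. This ratio is unchanged when we return to the monomial basis, where the denominator is positive. Hence our minor is positive.
\end{proof}

For the lower bound we need to find one large $p\times p$ minor. We use two facts about the space of $p$-dimensional subspaces of $\R^M$, $M>p$, whose Pl\"ucker coordinates $\Delta_I$ are all positive. A \textit{cyclic interval} is a set of $p$ consecutive residues modulo $M$.
\begin{itemize}
\item[(a)] Normalize a basis matrix so that its first $p$ rows are anti-diagonal with suitable alternating signs. Then the $\Delta_I$ are the minors, including the empty one, of the remaining $(M-p)\times p$ matrix, which is an arbitrary TP matrix \cite[Section 3]{Pos}. Cyclic intervals other than $[p]$ correspond to \textit{initial} minors, that is, contiguous minors meeting the first row or column. The initial minors are free positive coordinates on the TP matrices, and every minor is a Laurent polynomial in them with nonnegative coefficients \cite{FZ}. (For the rectangular case, complete to a square matrix by setting the extra initial minors equal to $1$.)
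\item[(b)] The shift $\Theta(x_1,\ldots,x_M)=(x_2,\ldots,x_M,(-1)^{p-1}x_1)$ has simple eigenvalues and rotates the indices of the $\Delta_I$. It fixes a subspace $U_0$ with $\Delta_I(U_0)=\prod_{i<j\in I}2\sin(\pi(j-i)/M)$; see Karp \cite[Section 1]{Karp}.
\end{itemize}
For $p=2$, Ogranovich \cite{Ogr} showed that $U_0$ minimizes the ratio of the largest to the smallest Pl\"ucker coordinate. We need the following estimate.

\begin{lemma}\label{spread}
Let $M\geq p$, and let $\Delta_I>0$ be the $p\times p$ minors of an $M\times p$ matrix. Then the mean of $\log\Delta_I$ over all $I$, minus its mean over the cyclic intervals, is at least $\binom p2\log\frac M{2\pi p}$.
\end{lemma}

\begin{proof}
The case $M=p$ is trivial. Otherwise, the difference $F$ of the two means is a smooth $\Theta$-invariant function of the column space. By (a), it is convex in the logarithms of the initial minors. The eigenvalues of $\Theta$ on the tangent space $\operatorname{Hom}(U_0,\R^M/U_0)$ are ratios of distinct eigenvalues of $\Theta$, so none equals $1$. Hence the invariant differential of $F$ at $U_0$ vanishes, and $F\geq F(U_0)$.

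At $U_0$, the first mean is $\binom p2\frac{\log M}{M-1}\geq0$, because $\prod_{d=1}^{M-1}2\sin(\pi d/M)=M$. The second is at most $\binom p2\log(2\pi p/M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $A_0$ be the matrix from Theorem~\ref{intsquare}, and let $T_M$ and $T_N$ be the $M\times p$ and $N\times p$ matrices from Theorem~\ref{intTP}. By Cauchy--Binet, $T_MA_0T_N^T$ is SSR$_p(\eps)$. Its entries are integers of modulus at most $p^2\|T_M\|\|A_0\|\|T_N\|$. This proves the upper bound.

Conversely, let $A$ be an $M\times N$ SSR$_p(\eps)$ integer matrix. Apply Lemma~\ref{spread} to $\log|\det A_{I\times J}|$, first in $I$ for every $J$, and then in $J$ for every cyclic interval $I$. These logarithms are nonnegative, since the minors are nonzero integers. Hence their mean over all $(I,J)$ is at least $\binom p2\log\frac{MN}{(2\pi p)^2}$. So some $p\times p$ submatrix $B_p$ satisfies
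\[
|\det B_p|\geq\Bigl(\frac{MN}{4\pi^2p^2}\Bigr)^{p(p-1)/2}.
\]
Given $B_k$, let $B_{k-1}$ be a $(k-1)\times(k-1)$ submatrix of it whose determinant has the largest modulus, with $\det B_0=1$. By Cramer's rule and Theorem~\ref{square},
\[
\frac{|\det B_k|}{|\det B_{k-1}|}=\frac1{\|B_k^{-1}\|}\leq\frac{e^{21k}\|A\|}{W_k(\eps)^2}.
\]
Multiplying over $k\in[p]$ and taking $p$th roots gives the lower bound.
\end{proof}

\begin{rem}\label{bits}
Let $M=N=p=n$. Since $W_k\leq(k-1)!$, with equality when $\sigma$ alternates, the maximum of $\log H(n,n,\eps)$ over $\eps$ is $n\log n+O(n)$.

The mean over $\eps$ is the same. Indeed, $\sum_i\log\ell_i!\leq\sum_i\binom{\ell_i}2$, which counts the pairs of indices lying in a common run. For uniformly random $\eps$ the $\sigma_k$ are independent and uniform, so this count has expectation at most $n$.

For TP matrices, Theorem~\ref{C} gives $\log H=O(n)$. An $n\times n$ TP matrix is also SSR$_p$ for $p=\lfloor n/c\rfloor$. Applying the theorem at this order, with $c$ a large constant, shows that $\log H$ has order exactly $n$.
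\end{rem}

\end{document}
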